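\documentclass[a4paper,leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\it {\Large Optimal stability for an overdetermined fourth order boundary value problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bennett, a uniformly loaded clamped plate is a ball if the Laplacian of its deflection is constant on the boundary.
We prove that the deviation of the domain from a ball is bounded linearly by the uniform deviation of this boundary value from a constant.
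The domain need not be close to a ball, and the estimate is independent of the regularity of its boundary.
The only geometric requirement is that its volume stay below twice that of the reference ball, and this threshold is sharp in every dimension.
For uniformly regular domains we also determine the optimal rate of stability with respect to the $L^p$-norm for all $1\le p\le\infty$.
\end{abstract}

\section{Introduction}

Let $u$ be the solution to the clamped plate problem
\begin{equation}
\label{dirichlet}
\left\{
\begin{aligned}
 \Delta^2 u&=1 && \text{in } \Omega,\\
 u=\frac{\partial u}{\partial \nu}&=0 && \text{on } \partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\nu$ denotes the outer unit normal.
We ask what can be said about $\Omega$ when the extra condition
\begin{equation}
\label{od}
 \Delta u=c \quad \text{on } \partial\Omega
\end{equation}
holds approximately for a constant $c$.
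By a \emph{domain} we mean a bounded connected open subset of $\R^n$, $n\ge2$, with boundary of class $C^{4+\alpha}$ for some $0<\alpha<1$.
This regularity only makes $u$ a classical solution, and no constant will depend on it.
For $c>0$, condition \eqref{od} holds exactly on balls of radius
\[
 R:=\sqrt{n(n+2)c}.
\]
We measure the deviation of $\Omega$ from a ball by $\rho_2-\rho_1$, where
\begin{equation}
\label{inclusion}
 B_{\rho_1}(z)\subset\Omega\subset B_{\rho_2}(z),\qquad z\in\Omega,\quad 0<\rho_1\le\rho_2<\infty.
\end{equation}

The model for this question is the torsion problem
\begin{equation}
\label{torsion}
 -\Delta\psi=1\quad\text{in }\Omega,\qquad \psi=0\quad\text{on }\partial\Omega.
\end{equation}
Serrin \cite{serrin} and Weinberger \cite{weinberger} showed that $|\nabla\psi|$ is constant on $\partial\Omega$ only for balls.
Quantitative versions were obtained by moving planes, beginning with Aftalion, Busca and Reichel \cite{abr}, and by integral identities, as in Brandolini, Nitsch, Salani and Trombetti \cite{bnst}, Feldman \cite{feldman}, and Magnanini and Poggesi \cite{mp}.
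The paper \cite{bnst} also treats closeness to a union of balls.

For \eqref{dirichlet} and \eqref{od}, the symmetry theorem is due to Bennett \cite{bennett}; see also Payne and Schaefer \cite{ps} and Dalmasso \cite{dalmasso}.
Okamoto and Onodera \cite[Theorem 1.2]{oo} proved that, if $\Omega$ is sufficiently close to the unit ball $\B$ in the $C^{4+\alpha}$-sense, then \eqref{inclusion} holds with
\begin{equation}
\label{old}
 \rho_2-\rho_1\le C\left(\|\Delta u-c\|_{L^p(\partial\Omega)}^{\sigma}+\|\Delta u-c\|_{L^\infty(\partial\Omega)}\right)
\end{equation}
for $\sigma<\sigma_p$ (and for $\sigma=\sigma_1$ if $p=1$, $n\ge3$), where $\sigma_p\le 3/(2n)$ is explicit.
Gilsbach and Stollenwerk \cite{gs} obtained a perturbative estimate near the ball in H\"older norms.
More recently, Barkatou and El Morsalani \cite{be} studied qualitative stability in a class of uniformly $C^{2+\alpha}$ domains, along with conditional quantitative bounds.

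The closeness to $\B$ is needed in \cite{oo} because the integral identity used there has the weight $u$, which may change sign in general domains.
We start from an identity with the positive weight $\psi$.
It is an integral form of Bennett's argument, which rests on an auxiliary function of Payne \cite{payne}, in the same way as the identity in \cite{mp} is an integral form of Weinberger's argument.

\begin{theorem}
\label{thm-identity}
Let $u$ and $\psi$ solve \eqref{dirichlet} and \eqref{torsion} in a domain $\Omega$.
For all $z\in\Omega$ and $c\in\R$,
\begin{multline*}
 \int_\Omega\psi\left\{|D^3u|^2-\frac{3}{n+2}|\nabla\Delta u|^2\right\}dx\\
 =\frac{3n}{4(n+2)}\int_{\partial\Omega}\left\{c^2-(\Delta u)^2\right\}\left\{\frac{\partial\psi}{\partial\nu}+\frac{(x-z)\cdot\nu}{n}\right\}dS.
\end{multline*}
\end{theorem}

Our main result removes both the first term of \eqref{old} and the closeness assumption.

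\begin{theorem}
\label{thm-linear}
For $0<\theta<2$ there is $C=C(n,\theta)$ with the following property.
If a domain $\Omega$ and a constant $c>0$ satisfy
\[
 |\Omega|\le\theta|B_R|,\qquad \delta:=\frac1c\|\Delta u-c\|_{L^\infty(\partial\Omega)}\le\frac12,
\]
then \eqref{inclusion} holds with $\rho_1\le R\le\rho_2$ and
\[
 \rho_2-\rho_1\le CR\,\delta.
\]
In particular, if $c$ is chosen so that $|B_R|=|\Omega|$, the constant depends only on $n$.
\end{theorem}

Alternatively, one can remove the second term of \eqref{old} and find the best form of the first.
For a non-integer $s>1$ and $M\ge1$, let $\mathcal D(s,M)$ be the class of domains of diameter at most $M$ such that, in suitable Cartesian coordinates centered at any given boundary point,
\[
 \Omega\cap B_{1/M}=\{y_n<\gamma(y')\}\cap B_{1/M},\qquad \|\gamma\|_{C^s(\R^{n-1})}\le M.
\]
Put $\beta:=1$ for $n=2$ and $\beta:=(n-2)/(n-1)$ for $n\ge3$, and define $\Psi(0):=0$ and
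\[
 \Psi(t):=\left\{
 \begin{aligned}
 &t && (n-1<p\le\infty),\\
 &t\,\bigl(\log(e+1/t)\bigr)^{\beta} && (p=n-1),\\
 &t^{\frac{sp}{sp+n-1-p}} && (1\le p<n-1).
 \end{aligned}\right.
\]

\begin{theorem}
\label{thm-lp}
For $1\le p\le\infty$ there is $C=C(n,p,s,M)$ such that, for every $\Omega\in\mathcal D(s,M)$ and $c\in\R$, \eqref{inclusion} holds with
\[
 \rho_2-\rho_1\le C\,\Psi\left(\|\Delta u-c\|_{L^p(\partial\Omega)}\right).
\]
\end{theorem}

The domains of \cite{oo} belong to $\mathcal D(4+\alpha,M)$ for a fixed $M$.
For them our exponent exceeds $4/(n+2)$, hence $\sigma_p$, for every $p$.
The next theorem shows that all these rates are optimal, including the power of the logarithm, and that Theorem \ref{thm-linear} is false for $\theta=2$.
For a function $f$ on $\Sp:=\partial\B$, we write $\Omega_f:=\{r\xi\mid\xi\in\Sp,\ 0\le r<1+f(\xi)\}$.

\begin{theorem}
\label{thm-sharp}
Let $n\ge2$.
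\begin{itemize}
\item[\rm(i)] Let $1\le p\le\infty$, let $s>1$ be a non-integer, $\mu>0$ and $R=1$.
There are $C>0$ and smooth functions $f_j$ with $\|f_j\|_{C^s(\Sp)}\le\mu$ such that, for $\Omega=\Omega_{f_j}$, we have $0<t_j:=\|\Delta u-c\|_{L^p(\partial\Omega)}\to0$, and \eqref{inclusion} implies $\rho_2-\rho_1\ge C^{-1}\Psi(t_j)$.
\item[\rm(ii)] There are smooth domains $\Omega_j$ and constants $c_j$ with $R_j\to1$, $|\Omega_j|=2|B_{R_j}|$ and $\delta_j\to0$, for which \eqref{inclusion} implies $\rho_2-\rho_1\ge1/2$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm
The condition $\delta\le1/2$ serves only to bound the diameter.
It cannot be relaxed to $\delta<1$: on long thin ellipsoids of volume $|B_R|$ the explicit quartic solution satisfies $0<\Delta u<c$ on the boundary.
Under an arbitrary volume bound, Proposition \ref{prop-bubbling} shows that $\Omega$ approaches a union of equal balls as $\delta\to0$.
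We do not prove a rate when there is more than one ball.
}
\end{remark}

We use Theorem \ref{thm-identity} only for compactness.
The sharp rates come from the orthogonality of $\Delta u$ to harmonic functions, a dual formulation in the spirit of \cite{ps}, which we test with Poisson kernels.
In Theorem \ref{thm-linear}, the missing boundary regularity is replaced by nondegeneracy and blow-up arguments of the kind introduced by Caffarelli \cite{caffarelli} for the obstacle problem.
A profile with three regimes, similar to $\Psi$, was found for Alexandrov's soap bubble theorem by Gon\c{c}alves da Silva and Poggesi \cite{gp}.
As they do, we reduce Theorem \ref{thm-lp} to nearly spherical domains and then interpolate with the a priori regularity.

Section \ref{sec-identity} contains the integral identities, and Section \ref{sec-compact} the compactness argument.
Theorems \ref{thm-linear}, \ref{thm-lp} and \ref{thm-sharp} are proved in Sections \ref{sec-linear}, \ref{sec-lp} and \ref{sec-sharp}, respectively.

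\section{Integral identities}
\label{sec-identity}

For a function $u$ with constant $\Delta^2u$, Payne's function is
\[
 P:=|D^2u|^2-\nabla u\cdot\nabla\Delta u+\frac{n-4}{2(n+2)}\left\{(\Delta u)^2-2u\Delta^2u\right\}.
\]
Set $W:=\nabla\Delta u/(n+2)$ and let
$T_{ijk}:=\partial_{ijk}u-\delta_{ij}W_k-\delta_{jk}W_i-\delta_{ki}W_j$
be the trace-free part of $D^3u$.
Differentiation gives
\begin{equation}
\label{payne}
 \Delta P=2\left\{|D^3u|^2-\frac3{n+2}|\nabla\Delta u|^2\right\}=2|T|^2.
\end{equation}
We write $P_0:=3n/(2(n+2))$.

\begin{proof}[Proof of Theorem \ref{thm-identity}]
On $\partial\Omega$ we have $D^2u=(\Delta u)\,\nu\otimes\nu$, and so $P=P_0(\Delta u)^2$.
The functions $|D^2u|^2$, $-\nabla u\cdot\nabla\Delta u$, $(\Delta u)^2$ and $u\Delta^2u$ have the same integral over $\Omega$.
Hence
\begin{equation}
\label{intP}
 \int_\Omega P\,dx=\frac{n+4}{n}P_0\int_\Omega u\Delta^2u\,dx=\frac{P_0}{n}\int_{\partial\Omega}(\Delta u)^2(x-z)\cdot\nu\,dS,
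\end{equation}
the second equality being the Pucci--Serrin identity (\cite{pucci}; see \cite[Lemma 2.1]{oo}).
By Green's formula,
\begin{align*}
 \int_\Omega\psi\Delta P\,dx&=-\int_\Omega P\,dx-\int_{\partial\Omega}P\frac{\partial\psi}{\partial\nu}\,dS\\
 &=-P_0\int_{\partial\Omega}(\Delta u)^2\left\{\frac{\partial\psi}{\partial\nu}+\frac{(x-z)\cdot\nu}{n}\right\}dS.
\end{align*}
The expression in braces has integral zero over $\partial\Omega$, so the theorem follows from \eqref{payne}.
\end{proof}

From now on, unless stated otherwise, we dilate $\Omega$ by $1/R$ and multiply $u$ and $\psi$ by constants so that
\begin{equation}
\label{normal}
 \Delta^2u=n(n+2),\qquad -\Delta\psi=n,\qquad c=R=1.
\end{equation}
For $\Omega=\B$ the functions $\psi$ and $u$ are then the polynomials
\[
 Q:=\frac{1-|x|^2}{2},\qquad u_0:=\frac{Q^2}{2},\qquad\text{with}\quad\Delta u_0=1-(n+2)Q.
\]
We extend $u$ and $\psi$ by zero, so that $u\in C^{1,1}(\R^n)$, and we define $h$ by
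\begin{equation}
\label{h}
 \Delta u=1+h-(n+2)\psi\quad\text{in }\Omega.
\end{equation}
Then $h$ is harmonic, $h=\Delta u-1$ on $\partial\Omega$, and $\delta=\|h\|_{L^\infty(\Omega)}$.
The boundary conditions for $u$ give
\begin{equation}
\label{dual}
 \int_\Omega g\,\{1+h-(n+2)\psi\}\,dx=0\quad\text{for all harmonic }g\in C^1(\overline\Omega).
\end{equation}

No bound for the perimeter of $\Omega$ is available in Theorem \ref{thm-linear}.
The next lemma allows us to do without one.

\begin{lemma}
\label{lem-rellich}
Let $0\in\Omega\subset B_D$.
There is $C=C(n,D)$ such that
\begin{gather}
 \|h\|_{L^2(\Omega)}^2\le C\|h\|_{L^1(\Omega)},\qquad \|u\|_{H^2(\R^n)}\le C,\label{l2}\\
 \left|\int_{\partial\Omega}(2h+h^2)X\cdot\nu\,dS\right|\le C\|X\|_{C^3(\overline\Omega)}\|h\|_{L^2(\Omega)}\label{rellich}
\end{gather}
for every $C^3$ vector field $X$, and
\begin{equation}
\label{PL1}
 \|P-P_0\|_{L^1(\Omega)}\le C\int_{\partial\Omega}|2h+h^2|\,|\nabla\psi|\,dS+C\|h\|_{L^2(\Omega)}.
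\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\psi\le D^2/2$ and $\|\nabla\psi\|_{L^2}\le C$.
Taking $g=h$ in \eqref{dual} gives the first inequality in \eqref{l2}.
It follows that $h$ and $\Delta u$ are bounded in $L^2(\Omega)$, which gives the second.

The vector field $Y_i:=2\nabla u\cdot\nabla X_i+u\Delta X_i$ vanishes on $\partial\Omega$.
Since $\int_\Omega\Delta(uX_i)\partial_ih\,dx=0$, we have $\int_\Omega\Delta u\,X\cdot\nabla h\,dx=\int_\Omega h\Div Y\,dx$.
The divergence theorem and $1+h=\Delta u+(n+2)\psi$ now yield
\[
 \int_{\partial\Omega}(2h+h^2)X\cdot\nu\,dS=\int_\Omega h\bigl\{(2+h)\Div X+2\Div\bigl(Y-(n+2)\psi X\bigr)\bigr\}dx,
\]
and \eqref{rellich} follows from \eqref{l2}.

Let $\overline P$ be harmonic in $\Omega$ and equal to $P=P_0(1+h)^2$ on $\partial\Omega$.
Then $P\le\overline P$ by \eqref{payne}.
In the normalization \eqref{normal}, Theorem \ref{thm-identity} reads
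\[
 n\int_\Omega(\overline P-P)\,dx=\int_\Omega\psi\Delta P\,dx=P_0\int_{\partial\Omega}(2h+h^2)(|\nabla\psi|-x\cdot\nu)\,dS.
\]
We estimate the term containing $x\cdot\nu$ by \eqref{rellich}.
Since $|\overline P-P_0|$ is subharmonic, also
$n\int_\Omega|\overline P-P_0|\,dx\le P_0\int_{\partial\Omega}|2h+h^2||\nabla\psi|\,dS$.
This proves \eqref{PL1}.
\end{proof}

In what follows, $L$ denotes any of the rotation fields $x_i\partial_j-x_j\partial_i$.
They commute with $\Delta$.

\begin{lemma}
\label{lem-rigid}
Let $G$ be a nonempty bounded connected open set, and let $u\in C^\infty(G)$ satisfy $\Delta^2u=n(n+2)$ and $P\equiv P_0$.
Then $u$ is a polynomial.
If this polynomial and its gradient vanish on $\partial G$, then $G=B_1(z)$ and $u=u_0(\cdot-z)$ for some $z$.
\end{lemma}

\begin{proof}
By \eqref{payne}, $T=0$.
Taking the divergence, and using that $W$ is a gradient with $\Div W=n$, we get $\partial_iW_j=\delta_{ij}$.
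After a translation, $W=x$.
Thus $\Delta u$ is radial and $D^3(u-|x|^4/8)=0$.

Under the boundary assumption, each $Lu$ is harmonic and vanishes on $\partial G$, so the polynomial $u$ is radial.
As a quadratic polynomial in $|x|^2$ it has a positive double root, that is, $u=(|x|^2-\rho^2)^2/8$.
Hence $\partial G\subset\partial B_\rho$ and $G=B_\rho$.
Finally $P=P_0\rho^4$ on $\partial B_\rho$, so $\rho=1$.
\end{proof}

\section{Uniform density estimate and compactness}
\label{sec-compact}

We recall the nondegeneracy lemma of \cite{caffarelli} in the form that we need.

\begin{lemma}
\label{lem-nondeg}
Let $w\in C(\R^n)$ vanish outside an open set $G$, and let $x\in\overline{\{w>0\}}$.
If $\Delta w\ge\mu>0$ in $G\cap B_r(x)$, then $\sup_{B_r(x)}w\ge\mu r^2/(2n)$.
\end{lemma}

\begin{proof}
Take $\tilde x$ near $x$ with $w(\tilde x)>0$.
The function $w(y)-\mu|y-\tilde x|^2/(2n)$ is subharmonic in $G\cap B_r(x)$, positive at $\tilde x$ and nonpositive on $\partial G$.
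It is therefore positive somewhere on $\partial B_r(x)$.
Let $\tilde x\to x$.
\end{proof}

If $\delta<1$, then $\partial_\nu^2u=\Delta u>0$ on $\partial\Omega$.
Hence $\partial\Omega\subset\overline{\{u>0\}}$, and the lemma can be used for $u$ at every boundary point, whatever the sign of $u$ elsewhere.

\begin{lemma}
\label{lem-density}
Let $|\Omega|\le V$ and $\delta\le1/2$.
For each $r>0$ there is $m=m(n,V,r)>0$ such that $|\Omega\cap B_r(x)|\ge m$ for all $x\in\overline\Omega$.
In particular, $\operatorname{diam}\Omega\le C(n,V)$.
\end{lemma}

\begin{proof}
Since $\Delta\psi\ge-n$ in $\R^n$,
\begin{equation}
\label{mean}
 \psi(y)\le\frac{|\Omega\cap B_\rho(y)|}{|B_\rho|}\max\psi+\frac{\rho^2}{2}\qquad(y\in\R^n,\ \rho>0).
\end{equation}
The choice $|B_\rho|=2V$ gives $\psi\le C$, where $C=C(n,V)$.
Thus $|\Delta u|\le C$, and the Newtonian representation gives $|\nabla u(y)|\le C\int_\Omega|x-y|^{1-n}dx\le C$.

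Suppose that $x\in\partial\Omega$ and $|\Omega\cap B_r(x)|<m$.
Taking first $\rho\le r/2$ and then $m$ small in \eqref{mean}, we get $(n+2)\psi\le1/4$ in $B_{r/2}(x)$.
Then $\Delta u\ge1/4$ in $\Omega\cap B_{r/2}(x)$, and Lemma \ref{lem-nondeg} gives $\sup_{B_{r/2}(x)}u\ge r^2/(32n)$.
But for small $m$ every point of $B_{r/2}(x)$ lies within $Cm^{1/n}$ of $\R^n\setminus\Omega$, so $|u|\le Cm^{1/n}$ there.
This is a contradiction if $m$ is small.

If $x\in\Omega$, then $B_{r/2}(x)$ either lies in $\Omega$ or contains a boundary point, so this case follows as well.
The diameter bound is a consequence of the connectedness of $\Omega$.
\end{proof}

\begin{proposition}
\label{prop-bubbling}
For $V>0$ and $0<\eta<1$ there is $\delta_0=\delta_0(n,V,\eta)>0$ such that, if $|\Omega|\le V$ and $\delta\le\delta_0$, then there are disjoint balls $B_1(z_1),\dots,B_1(z_N)$, $N\ge1$, with
\[
 \bigcup_{i=1}^NB_{1-\eta}(z_i)\subset\Omega\subset\bigcup_{i=1}^NB_{1+\eta}(z_i).
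\]
\end{proposition}

\begin{proof}
Let $|\Omega_j|\le V$ and $\delta_j\to0$.
It suffices to verify the conclusion along a subsequence.
By Lemma \ref{lem-density} we may assume that $0\in\Omega_j\subset B_D$ with $D$ fixed.
As $\Delta u_j$ is uniformly bounded, we may also assume that $u_j\to u$ in $C^1(\R^n)$.
Since $\int_{\partial\Omega_j}|\nabla\psi_j|\,dS=n|\Omega_j|$, \eqref{PL1} gives $\|P_j-P_0\|_{L^1(\Omega_j)}\to0$.

Let $G:=\{|u|+|\nabla u|>0\}$.
Each compact subset of $G$ lies in $\Omega_j$ for large $j$, and $u_j\to u$ in $C^\infty_{\rm loc}(G)$ by interior estimates.
By Lemma \ref{lem-rigid}, $G$ is a finite union of disjoint unit balls, on each of which $u$ is a translate of $u_0$.
Using \eqref{intP} and $(n+2)(n+4)\int_\B u_0\,dx=|\B|$, we obtain
\[
 \lim_{j\to\infty}|\Omega_j|=\lim_{j\to\infty}\frac1{P_0}\int_{\Omega_j}P_j\,dx=(n+2)(n+4)\int_{\R^n}u\,dx=|G|.
\]
Hence $|\Omega_j\setminus G|\to0$.
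By Lemma \ref{lem-density}, $G$ is nonempty and $\Omega_j$ lies in its $\eta$-neighborhood for large $j$.
\end{proof}

\section{Linear estimate in the uniform norm}
\label{sec-linear}

Let $\ep=\ep(\Omega)\ge0$ be the smallest number for which
\begin{equation}
\label{eps}
 B_{1-\ep}(z)\subset\Omega\subset B_{1+\ep}(z)
\end{equation}
holds for some $z$, where a ball of nonpositive radius is empty.
Then \eqref{inclusion} holds with $\rho_1\le1\le\rho_2$ and $\rho_2-\rho_1\le4\ep$ (for $\ep\ge1$, take any center in $\Omega$).
It is therefore enough to estimate $\ep$.

In the three lemmas below, $\ep>0$ is smaller than a dimensional constant, \eqref{eps} holds with $z=0$, and all constants depend only on $n$.
We write $A:=\{x\mid ||x|-1|\le\ep\}$.
Since $|Q|\le2\ep$ in $A$ and $\psi-Q$ is harmonic in $\Omega$,
\begin{equation}
\label{psiQ}
 |\psi-Q|\le2\ep\quad\text{in }B_{1+\ep}.
\end{equation}
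Let $K(y,\xi):=|\Sp|^{-1}(1-|y|^2)|y-\xi|^{-n}$ be the Poisson kernel of $\B$, and let $H$ denote harmonic extension from $\Sp$ to $\B$.
Define
\[
 \mathcal AF(\xi):=(n+2)\int_\B K(y,\xi)F(y)\,dy,\qquad \varphi:=\mathcal A(\psi-Q).
\]
The function $\mathcal AF$ is the normal derivative of the solution to $\Delta w=(n+2)F$ in $\B$, $w=0$ on $\Sp$.
Hence $\mathcal A$ is bounded from $L^\infty(\B)$ to $C^{1/2}(\Sp)$, and
\begin{equation}
\label{holder}
 \|H\varphi\|_{C^{1/2}(\overline\B)}\le C\|\varphi\|_{C^{1/2}(\Sp)}\le C\ep.
\end{equation}
We first show that it suffices to compare $\partial\Omega$ with the graph of $\varphi$.

\begin{lemma}
\label{lem-closing}
We have $\ep\le CE$, where $E:=\max_{x\in\partial\Omega}\bigl||x|-1-\varphi(x/|x|)\bigr|$.
\end{lemma}

\begin{proof}
Put $E':=E+\ep^{3/2}$.
The function $\psi-Q-H\varphi(\cdot/(1+\ep))$ is harmonic in $\Omega$, and it is $O(E')$ on $\partial\Omega$ by \eqref{holder}.
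Thus $\psi-Q-H\varphi$ is $O(E')$ in $B_{1-\ep}$, and it is $O(\ep)$ in $\B\cap A$.
Since $\int_{\B\cap A}K(y,\xi)\,dy\le\ep$, applying $\mathcal A$ gives
\[
 \|\varphi-\mathcal AH\varphi\|_{L^\infty(\Sp)}\le CE'.
\]
The operator $\mathcal AH$ is compact on $C(\Sp)$, and it multiplies spherical harmonics of degree $k$ by $(n+2)/(n+2k)$.
Hence $I-\mathcal AH$ has closed range, and its kernel consists of the linear functions.
The best uniform approximation $b\cdot\xi$ of $\varphi$ by a linear function therefore satisfies $\|\varphi-b\cdot\xi\|_{L^\infty}\le CE'$, and also $|b|\le2\|\varphi\|_{L^\infty}\le C\ep$.
For $x\in\partial\Omega$ we get
\[
 |x-b|=|x|-b\cdot\frac{x}{|x|}+O(\ep^2)=1+O(E').
\]
As $b\in\Omega$, the minimality of $\ep$ gives $\ep\le CE'$, and the term $\ep^{3/2}$ can be absorbed.
\end{proof}

For $\xi\in\Sp$ and $2\ep\le\lambda\le1$, let $g(y)=g_{\lambda,\xi}(y):=K(e^{-\lambda}y,\xi)$.
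This function is positive and harmonic in $B_{e^\lambda}$, and $\int_\Sp g(r\eta)\,dS_\eta=1$ for $r<e^\lambda$.
For $|y|\le1+\ep$ we have $e^\lambda-|y|\ge\lambda/2$ and
\begin{equation}
\label{gbound}
 g(y)\le C\frac{e^\lambda-|y|}{|y-e^\lambda\xi|^n},\qquad |y-e^\lambda\xi|\ge\frac{|y-\xi|+\lambda}{C}.
\end{equation}

\begin{lemma}
\label{lem-test}
For all such $\xi$ and $\lambda$,
\[
 \left|\int_\Omega g\,dy-\frac1n-\varphi(\xi)\right|\le C\ep\lambda^{1/2}+\int_\Omega|h|g\,dy.
\]
\end{lemma}

\begin{proof}
In view of \eqref{dual}, we have to compute $(n+2)\int_\Omega\psi g\,dy$.
In polar coordinates, $(n+2)\int_\B Qg\,dy=1/n$, and $\int_{\Omega\setminus\B}\psi g\,dy=O(\ep^2)$ by \eqref{psiQ}.
For $y\in\B$, Poisson's formula and the symmetry $K(e^{-\lambda}\eta,\xi)=K(e^{-\lambda}\xi,\eta)$ give $g(y)=\int_\Sp K(y,\eta)K(e^{-\lambda}\xi,\eta)\,dS_\eta$.
Hence, by \eqref{holder},
\[
 (n+2)\int_\B(\psi-Q)g\,dy=H\varphi(e^{-\lambda}\xi)=\varphi(\xi)+O(\ep\lambda^{1/2}).\qedhere
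\]
\end{proof}

The next lemma takes the place of a regularity assumption.
It says that $\Omega$ is automatically flat at the scale $\ep$.

\begin{lemma}
\label{lem-flat}
Consider a sequence of domains with $\delta\le\ep\to0$, and a point $x_0\in\partial\Omega$ for each of them.
For every fixed $J>0$,
\[
 \bigl|(\Omega\triangle B_{|x_0|})\cap B_{J\ep}(x_0)\bigr|=o(\ep^n).
\]
\end{lemma}

\begin{proof}
Put $d(x):=\ep+||x|-1|$.
We claim that
\begin{equation}
\label{almostradial}
 |\nabla u|\le Cd,\qquad |Lu|\le C\ep d^{1/2}\qquad\text{in }\R^n.
\end{equation}
Let $v$ solve $\Delta v=\{h-(n+2)(\psi-Q)\}\one_\Omega$ in $B_{1+\ep}$ with zero boundary values.
The right-hand side is $O(\ep)$, so $\|v\|_{C^{1+1/2}}\le C\ep$.
Since $Lv=0$ on $\partial B_{1+\ep}$, it follows that $|Lv|\le C\ep d^{1/2}$.
By \eqref{h}, $w:=u-u_0-v$ is harmonic in $\Omega$.
On $\partial\Omega$ we have $|\nabla w|\le C\ep$ and $|Lw|=|Lv|\le C\ep^{3/2}$.
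These bounds extend to $\Omega$ by the maximum principle, which proves \eqref{almostradial}.

Rotate so that $x_0=|x_0|e_n$, and set
\[
 U(y):=\ep^{-2}u(x_0+\ep y),\qquad \Omega':=\ep^{-1}(\Omega-x_0).
\]
Then $U(0)=0$ and $U=0$ for $y_n>2$.
On bounded sets, \eqref{almostradial} shows that $\nabla U=O(1)$ and $\partial_iU=O(\ep^{1/2})$ for $i<n$, while \eqref{h} and \eqref{psiQ} show that $\Delta U=(1+O(\ep))\one_{\Omega'}$.
Thus every subsequence has a further subsequence along which $U$ converges locally uniformly to a convex function $U_\infty(y_n)$.
It vanishes at $0$ and on $(2,\infty)$.
Therefore it is nonincreasing and vanishes on $[0,\infty)$.

Passing to the limit in $\Delta U$ in the sense of distributions, we find that $\one_{\Omega'}\to0$ in $L^1_{\rm loc}(\{y_n>0\})$.
On the other hand, Lemma \ref{lem-nondeg} gives $U_\infty(-r)\ge r^2/(4n)$ for all $r>0$.
So each compact subset of $\{y_n<0\}$ eventually lies in $\Omega'$.
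Hence $\Omega'$ converges locally in measure to $\{y_n<0\}$.
The same is true of $\ep^{-1}(B_{|x_0|}-x_0)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linear}]
We show that $\ep\le C\delta$ in the normalization \eqref{normal}.
Otherwise there is a sequence of admissible domains with $\ep>0$ and $\delta/\ep\to0$.
By Lemma \ref{lem-density}, $\ep$ is bounded, so $\delta\to0$.
In Proposition \ref{prop-bubbling} we must have $N=1$ as soon as $2(1-\eta)^n>\theta$.
Therefore $\ep\to0$.

Translate so that $z=0$ in \eqref{eps}.
Let $E$ be attained at $x_0\in\partial\Omega$, and take $\xi=x_0/|x_0|$ and $\lambda=2\ep$.
The set $\Omega\triangle B_{|x_0|}$ lies in $A$, where $g(y)\le C\ep(|y-x_0|+\ep)^{-n}$ by \eqref{gbound}.
Since $|A\cap B_\rho(x_0)|\le C\ep\rho^{n-1}$ for all $\rho>0$,
\[
 \int_{\Omega\triangle B_{|x_0|}}g\,dy\le C\ep^{1-n}\bigl|(\Omega\triangle B_{|x_0|})\cap B_{J\ep}(x_0)\bigr|+\frac{C\ep}{J}.
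\]
As $J$ is arbitrary, Lemma \ref{lem-flat} shows that this integral is $o(\ep)$.
Consequently
\[
 \int_\Omega g\,dy-\frac1n=\frac{|x_0|^n-1}{n}+o(\ep)=|x_0|-1+o(\ep).
\]
Lemma \ref{lem-test} now gives $E\le C\delta+o(\ep)=o(\ep)$, contradicting Lemma \ref{lem-closing}.
\end{proof}

\section{Estimates in the $L^p$-norm}
\label{sec-lp}

In this section $\Omega\in\mathcal D(s,M)$, and constants depend on $n,p,s,M$.
We use the following consequences of the definition.
The domain contains a ball of radius $1/C$, and the area of $\partial\Omega\cap B_r(y)$ is at most $Cr^{n-1}$.
A partition of unity gives a vector field $X$ with $\|X\|_{C^3}\le C$ and $X\cdot\nu\ge1$ on $\partial\Omega$.
Up to translations, every sequence in $\mathcal D(s,M)$ has a subsequence converging in the $C^1$-sense to a bounded connected open set with $C^1$ boundary.

Moreover, the Poisson kernel of $\Omega$ satisfies
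\begin{equation}
\label{poisson}
 K_\Omega(y,x)\le C|x-y|^{1-n}\qquad(y\in\Omega,\ x\in\partial\Omega).
\end{equation}
Indeed, with $r=|x-y|$, the set $B_r(x)\setminus\Omega$ contains a ball of radius $r/C$.
By comparison with the exterior of this ball, the Green function of $\Omega$ with pole $y$ is at most $Cr^{2-n}$ in $\Omega\cap B_{r/2}(x)$, also for $n=2$.
The rescaled boundary gradient estimate for harmonic functions in $C^{1+\alpha}$ domains \cite[Corollary 8.36]{gt} then gives \eqref{poisson}.

In the next two lemmas we use the normalization \eqref{normal} and put $t:=\|h\|_{L^p(\partial\Omega)}$.

\begin{lemma}
\label{lem-graph}
As $t\to0$, we have $\ep\to0$ uniformly in $\mathcal D(s,M)$.
If $t$ is small and $z=0$ in \eqref{eps}, then $\Omega=\Omega_f$ with $|f|\le\ep$ and $\|f\|_{C^s(\Sp)}\le C$.
\end{lemma}

\begin{proof}
By \eqref{poisson}, $\|h\|_{L^1(\Omega)}\le Ct$, and $|\nabla\psi(x)|=n\int_\Omega K_\Omega(y,x)\,dy\le C$ on $\partial\Omega$.
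For $t\le1$, the estimates \eqref{l2}, \eqref{rellich} and \eqref{PL1} show in turn that $\|h\|_{L^2(\Omega)}$, $\int_{\partial\Omega}h^2\,dS$ and $\|P-P_0\|_{L^1(\Omega)}$ are at most $Ct^{1/2}$.

Suppose that $t_j\to0$ and $\Omega_j\to G$ in the $C^1$-sense.
Along a subsequence, $u_j\to u$ weakly in $H^2(\R^n)$ and in $C^\infty_{\rm loc}(G)$, and $u=0$ almost everywhere outside $G$.
By Lemma \ref{lem-rigid}, $u$ is a polynomial in $G$.
Since $u\in H^2(\R^n)$ and $\partial G$ is $C^1$, this polynomial and its gradient vanish on $\partial G$.
So $G$ is a unit ball.

It follows that $\ep\to0$, and that $(x-z)\cdot\nu\ge1/2$ on $\partial\Omega$ when $t$ is small.
The implicit function theorem gives $f$ and its bound.
\end{proof}

\begin{lemma}
\label{lem-scale}
If $t$ is small and $\ep>0$, then for $\xi\in\Sp$ and $2\ep\le\lambda\le1$,
\[
 |Hf(e^{-\lambda}\xi)-\varphi(\xi)|\le C\left(\ep\lambda^{1/2}+\frac{\ep^2}{\lambda}+t\,\omega(\lambda)\right),
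\]
where $\omega(\lambda)$ equals $1$, $(\log(e/\lambda))^\beta$ or $\lambda^{1-(n-1)/p}$ according as $p>n-1$, $p=n-1$ or $p<n-1$.
\end{lemma}

\begin{proof}
The gradient estimate for positive harmonic functions gives $|\nabla\log g|\le C/\lambda$ in $A$.
Thus $g(r\eta)r^{n-1}=g(\eta)(1+O(\ep/\lambda))$ for $\eta\in\Sp$ and $|r-1|\le\ep$, and
\[
 \int_\Omega g\,dy-\frac1n=\int_\Sp\int_1^{1+f(\eta)}g(r\eta)r^{n-1}\,dr\,dS_\eta=Hf(e^{-\lambda}\xi)+O(\ep^2/\lambda).
\]
By Lemma \ref{lem-test}, it remains to show that $\int_\Omega|h|g\,dy\le Ct\,\omega(\lambda)$.
By \eqref{gbound} and \eqref{poisson}, this integral is at most $C\int_{\partial\Omega}|h|k\,dS$, where
\[
 k(x):=\int_\Omega\frac{dy}{|x-y|^{n-1}|y-e^\lambda\xi|^{n-1}}\le
 \begin{cases}
 C(|x-\xi|+\lambda)^{2-n}&(n\ge3),\\[1mm]
 C\log\dfrac{C}{|x-\xi|+\lambda}&(n=2).
 \end{cases}
\]
Integration over $\partial\Omega$ gives $\|k\|_{L^{p'}(\partial\Omega)}\le C\omega(\lambda)$, where $1/p+1/p'=1$.
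H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lp}]
Since the diameter is bounded, we may assume that $t=\|\Delta u-c\|_{L^p(\partial\Omega)}$ is small.
In the original normalization \eqref{dirichlet}, \eqref{torsion}, the function $\Delta u+\psi-c$ is harmonic and $\int_\Omega\Delta u\,dx=0$.
Hence \eqref{poisson} gives $\bigl|c|\Omega|-\int_\Omega\psi\,dx\bigr|\le Ct$, so that $1/C\le c\le C$.
We can therefore pass to \eqref{normal}, changing $M$ and $t$ by bounded factors.
We may also assume that $\ep>0$.

Let $m$ be the smallest integer larger than $s$.
By Lemma \ref{lem-graph} and the Schauder estimates, $\|Hf\|_{C^s(\overline\B)}\le C$.
Taking the $m$-th difference of $\tau\mapsto Hf(e^{-\tau}\xi)$, we obtain
\[
 f(\xi)=\sum_{i=1}^m(-1)^{i-1}\binom mi Hf(e^{-i\lambda}\xi)+O(\lambda^s).
\]
The coefficients add up to $1$, and $E=\|f-\varphi\|_{L^\infty(\Sp)}$.
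Lemmas \ref{lem-closing} and \ref{lem-scale} thus give
\[
 \ep\le C_1\left(\lambda^s+\ep\lambda^{1/2}+\frac{\ep^2}{\lambda}+t\,\omega(\lambda)\right)\qquad(2\ep\le\lambda\le1/m).
\]
Choose $\lambda=(\ep/(4C_1))^{1/s}$.
Since $s>1$, both $\lambda$ and $\ep/\lambda$ tend to zero with $\ep$.
So this choice is admissible for small $t$, and the first three terms can be absorbed.
We arrive at $\ep\le Ct\,\omega(\ep^{1/s})$.

For $p>n-1$ this is $\ep\le Ct$.
For $p<n-1$ it is $\ep^{(sp+n-1-p)/(sp)}\le Ct$.
For $p=n-1$, either $\ep\le t$ or $\ep\le Ct(\log(e/t))^\beta$.
In all cases $\ep\le C\Psi(t)$.
\end{proof}

\section{Optimality}
\label{sec-sharp}

We keep the normalization \eqref{normal}.
For $\Omega=\Omega_f$ with $|f|\le1/2$, put $\Pi(\xi):=(1+f(\xi))(1+f(-\xi))$.
The number $\Pi(\xi)+|z|^2$ is a convex combination of the values of $|x-z|^2$ at the two points of $\partial\Omega\cap\R\xi$.
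Under \eqref{inclusion} its square root lies in $[\rho_1,\rho_2]$, and so
\begin{equation}
\label{lower}
 \rho_2-\rho_1\ge C^{-1}|\Pi(e_1)-\Pi(e_2)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-sharp} {\rm(i)}]
The domains below are not balls, so $t:=\|\Delta u-1\|_{L^p(\partial\Omega)}$ is positive.

\emph{The case $p\ge n-1$.}
Let $\Lambda f:=\partial_\nu Hf$.
If $\|f\|_{C^7(\Sp)}$ is small, then
\begin{equation}
\label{linearization}
 \Delta u\bigl((1+f(\xi))\xi\bigr)-1=2(f-\Lambda f)(\xi)+O(\|f\|_{C^7}^2).
\end{equation}
Indeed, $w:=Q\cdot Hf(\cdot/(1+\|f\|_{L^\infty}))$ is biharmonic in $\Omega_f$.
Since $Q=-f-f^2/2$ on $\partial\Omega_f$, both $u_0+w$ and its gradient are $O(\|f\|_{C^7}^2)$ in $C^{4+\alpha}(\partial\Omega_f)$.
The Schauder estimate for the Dirichlet problem \cite{adn} is uniform near the ball (see the proof of \cite[Lemma 3.2]{oo}).
It gives $u-u_0-w=O(\|f\|^2_{C^7})$ in $C^4(\overline{\Omega_f})$.
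On the boundary, up to errors of the same order, $\Delta u_0=1+(n+2)f$ and $\Delta w=-nf-2\Lambda f$.
This proves \eqref{linearization}.

Take $f(\xi):=\kappa\log|\xi-(1+\lambda)e_1|$.
For $p>n-1$, fix $\lambda=1$ and let $\kappa\to0$.
Then $t\le C\kappa$ by \eqref{linearization}, and $\rho_2-\rho_1\ge\kappa/C$ by \eqref{lower}.

For $p=n-1$, let $\lambda\to0$, $\kappa:=\lambda^{s+14}$ and $\ell:=\log(1/\lambda)$.
Then $\|f\|_{C^s}\to0$ and $\|f\|_{C^7}^2+\|f\|_{L^p}\le C\kappa$.
If $n\ge3$, the first order pseudodifferential operator $\Lambda$ is bounded from $W^{1,p}(\Sp)$ to $L^p(\Sp)$, so $\|\Lambda f\|_{L^p}\le C\kappa\ell^{1/(n-1)}$.
If $n=2$, the formula defining $f$ is harmonic in $\B$, and $\Lambda f=\kappa\{1/2-\pi K(e_1/(1+\lambda),\cdot)\}$ has $L^1$-norm at most $C\kappa$.
In both cases $t\le C\kappa\ell^{1-\beta}$, whence $\Psi(t)\le C\kappa\ell$.
On the other hand, \eqref{lower} gives $\rho_2-\rho_1\ge\kappa\ell/C$.

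\emph{The case $p<n-1$.}
Fix $\chi\in C_c^\infty(\B)$ with $\chi\ge0$ and $\chi=1$ in $B_{1/2}$.
For small fixed $\mu_0>0$ and $\lambda\to0$, set
\[
 \kappa:=\mu_0\lambda^s,\qquad q(x):=Q(x)+\kappa\chi\Bigl(\frac{x-e_1}{\lambda}\Bigr),\qquad\Omega:=\{q>0\}.
\]
Then $\Omega=\Omega_f$ with $\|f\|_{C^s}\le\mu$, and $\rho_2-\rho_1\ge\kappa/C$ by \eqref{lower}.

The function $w:=q^2/2-u_0$ is supported in $B_\lambda(e_1)$, and $|D^iw|\le C_i\kappa\lambda^{1-i}$.
The function $v:=u-q^2/2$ belongs to $H^2_0(\Omega)$ and satisfies $\Delta^2v=-\Delta^2w$.
Hence $\|D^2v\|_{L^2}\le\|\Delta w\|_{L^2}\le C\kappa\lambda^{n/2-1}$.
The extension of $v$ by zero vanishes on a fixed fraction of $B_{5\lambda}(e_1)$, so Poincar\'e's inequality gives $\|v\|_{L^2(B_{5\lambda}(e_1))}\le C\kappa\lambda^{n/2+1}$.
After dilation by $1/\lambda$ the boundary is uniformly smooth, and the local estimates of \cite{adn} yield
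\[
 |D^iv|\le C\kappa\lambda^{1-i}\quad\text{in }\Omega\cap B_{4\lambda}(e_1)\qquad(0\le i\le4).
\]
In particular, $|\Delta u-1|\le C\kappa/\lambda$ on $\partial\Omega\cap B_{4\lambda}(e_1)$.

Let $\zeta$ be a cutoff at scale $\lambda$ that vanishes in $B_{2\lambda}(e_1)$ and equals $1$ outside $B_{3\lambda}(e_1)$.
Then $\zeta v\in H_0^2(\B)$ and $|\Delta^2(\zeta v)|\le C\kappa\lambda^{-3}\one_{B_{3\lambda}(e_1)}$.
Green's formula with the biharmonic functions $Q\cdot H\phi$, $\phi\in C^\infty(\Sp)$, gives
\[
 \Delta(\zeta v)(\xi)=\int_\B Q(y)K(y,\xi)\Delta^2(\zeta v)(y)\,dy\qquad(\xi\in\Sp).
\]
Therefore $|\Delta u(\xi)-1|=|\Delta v(\xi)|\le C\kappa\lambda^{n-1}|\xi-e_1|^{-n}$ for $|\xi-e_1|\ge4\lambda$.
Altogether $t\le C\lambda^{s-1+(n-1)/p}$, and so $\Psi(t)\le C\kappa$.
\end{proof}

For part (ii) we prescribe $\Delta u$ and recover the domain from an obstacle problem.
We use the following facts (see \cite[Chapters 1 and 2]{friedman}).
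For a Lipschitz function $v$, the minimizer $w$ of $\int_{B_3}(|\nabla w|^2/2+vw)\,dx$ among nonnegative functions in $H_0^1(B_3)$ belongs to $C(\overline{B_3})\cap C^{1,1}_{\rm loc}(B_3)$ and satisfies $\Delta w=v\one_{\{w>0\}}\le v$.
The map $v\mapsto w$ is order reversing and Lipschitz continuous in the uniform norm.
If $\{w>0\}$ is a Lipschitz subgraph near a point of its boundary, and $v$ is smooth and positive near that point, then the boundary is smooth there.
The last statement is due to Caffarelli \cite{caffarelli} and Kinderlehrer and Nirenberg \cite{kn}.

\begin{proof}[Proof of Theorem \ref{thm-sharp} {\rm(ii)}]
\emph{Step 1: The obstacle problem.}
Write $x=(x',x_n)$ and $G:=B_1(e_n)\cup B_1(-e_n)$.
Let $u_*$ equal $u_0(\cdot\mp e_n)$ in $B_1(\pm e_n)$ and $0$ elsewhere.
This is the minimizer associated with
\[
 v_*:=1+\frac{n+2}{2}(|x|^2-2|x_n|).
\]
Note that $v_*=1$ on $\partial G$ and $v_*\ge1$ outside $G$.
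Let $\Gamma$ be the radially increasing fundamental solution of $\Delta$.
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
\[
 \Theta(x):=2(n+2)\int_{\R^{n-1}}\Gamma\bigl(x-(y',0)\bigr)\chi(|y'|/r)\,dy'.
\]
This function is locally Lipschitz, depends only on $|x'|$ and $|x_n|$, and is nondecreasing in each.
Given a small $\eta>0$, fix $0<r<1$ so small that $|\Theta|\le\eta/2$ in $B_3$.
For $|\tau|\le\eta$, put $v_\tau:=v_*+\Theta-\tau$.
The singular parts of $\Delta v_*$ and $\Delta\Theta$ cancel for $|x'|<r$, so
\begin{equation}
\label{slit}
 \Delta v_\tau=n(n+2)\quad\text{outside }\Sigma:=\{x_n=0,\ |x'|\ge r\}.
\end{equation}

Let $u_\tau$ be the minimizer associated with $v_\tau$, extended by zero, and let $G_\tau:=\{u_\tau>0\}$.
Then $u_\tau$ has the symmetries of $v_\tau$, and $|u_\tau-u_*|\le C\eta$.
By this and Lemma \ref{lem-nondeg}, $G_\tau$ coincides with $G$ outside the $C\sqrt\eta$-neighborhood of $\partial G$.
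In particular,
\begin{equation}
\label{smalldev}
 |v_\tau-1|\le C\sqrt\eta\quad\text{on }\partial G_\tau.
\end{equation}

\emph{Step 2: Monotonicity.}
Let either $e\perp e_n$ be a unit vector and $a=0$, or $e=\pm e_n$ and $a=1$.
For $b>a$, let $x^*$ be the reflection of $x$ in $\{x\cdot e=b\}$.
If $x\cdot e>b$, then $|x^*|<|x|$ and $v_\tau(x^*)\le v_\tau(x)$.
In this half-space $u_\tau(x)-u_\tau(x^*)$ is therefore subharmonic wherever it is positive, so it is nowhere positive.
We conclude that
\begin{equation}
\label{monotone}
 \partial_eu_\tau\le0,\qquad\partial_ev_\tau\ge(n+2)(x\cdot e-a)\qquad\text{in }\{x\cdot e>a\},
\end{equation}
where the second inequality follows from the definition of $v_\tau$.

Every point $x_0\in B_3$ outside the segment $I:=[-e_n,e_n]$ is the center of a ball $B$ whose closure lies in $B_3$ and in one of these open half-spaces.
Take $\zeta\in C_c^\infty(B)$ equal to $1$ near $x_0$.
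Since $u_\tau\in C^{1,1}$, the function $\Delta(\zeta\partial_iu_\tau)$ is bounded in $G_\tau\cap B$.
By \eqref{monotone}, for large $J$ the functions $J\partial_eu_\tau\pm\zeta\partial_iu_\tau$ are subharmonic in $G_\tau\cap B$ and nonpositive on its boundary.
Hence $|\partial_iu_\tau|\le-J\partial_eu_\tau$ near $x_0$ for all $i$.
Thus, near $x_0$, the function $u_\tau$ is nonincreasing in an open cone of directions around $e$.
In particular, $G_\tau$ is a Lipschitz subgraph near each point of $\partial G_\tau\setminus I$.

\emph{Step 3: The choice of $\tau$.}
Since $v_{-\eta}\ge v_*$, we have $u_{-\eta}(0)\le u_*(0)=0$.
Since $v_\eta<v_*$, the function $u_\eta-u_*$ is nonnegative and strictly superharmonic in $B_1(e_n)$.
If $u_\eta(0)=0$, this function and its gradient would vanish at $0$, contrary to Hopf's lemma.
So there is a largest $\tau_0\in[-\eta,\eta)$ with $u_{\tau_0}(0)=0$.

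By \eqref{monotone}, $u_{\tau_0}=0$ on $\{x_n=0\}$.
By the cone monotonicity, $u_{\tau_0}$ vanishes in a neighborhood of $re_1/2$.
By Lemma \ref{lem-nondeg}, the same holds for $u_\tau$ if $\tau>\tau_0$ is close enough to $\tau_0$.
Fix such a $\tau$.
Then $u_\tau(0)>0$, and $\overline{G_\tau}\cap\Sigma=\emptyset$ by axial symmetry and \eqref{monotone}.

We claim that $I\subset G_\tau$.
If $u_\tau(be_n)=0$ with $0<b\le1$, then $b\le C\sqrt\eta$ by Step 1, and $u_\tau=0$ on $\{|x_n|=b\}$ by \eqref{monotone}.
Between these two planes $v_\tau>0$ in $B_3$, so $u_\tau$ is subharmonic there.
This gives $u_\tau(0)=0$, a contradiction.

The claim and \eqref{monotone} show that $G_\tau$ is connected.
By Step 2, \eqref{slit} and \eqref{smalldev}, its boundary is smooth.
Thus $G_\tau$ is a domain, and $u_\tau$ solves the clamped problem $\Delta^2u_\tau=n(n+2)$ in it, with $|\Delta u_\tau-1|\le C\sqrt\eta$ on the boundary.

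Finally, let $\eta=\eta_j\to0$, call the resulting domains $\Omega_j$, and define $R_j$, and with it $c_j$, by $|\Omega_j|=2|B_{R_j}|$.
Then $R_j\to1$ and $\delta_j\to0$.
Since $\Omega_j$ converges to two tangent unit balls, \eqref{inclusion} forces $\rho_1\le1+o(1)$ and $\rho_2\ge2-o(1)$.
\end{proof}

\end{document}
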